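\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}
\title[A short proof of cutoff in birth-and-death chains]{A short proof of total variation cutoff in birth-and-death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of Markov chains has \emph{cutoff} if its distance to stationarity falls from near $1$ to near $0$ within a period much shorter than the mixing-time. Ding, Lubetzky and Peres proved that for every lazy birth-and-death chain this period is at most of the order of the geometric mean of the relaxation-time and the mixing-time.

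We give a short, self-contained proof of their theorem. It follows the hitting time of a single state, the median. The monotonicity of return probabilities shows that the chain mixes soon after this time, and an elementary trace identity shows that this time is concentrated. No coupling, maximal inequality or representation of passage times is used. The argument also applies in continuous time, and in discrete time without laziness.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cutoff phenomenon} is an abrupt passage of a Markov chain from far out of equilibrium to equilibrium. Birth-and-death chains are the basic class in which its occurrence is decided by a simple criterion, and the purpose of this paper is to give a simple proof of that fact.

Let $(X_t)$ be an irreducible aperiodic chain on a finite set $\Omega$, with kernel $P$ and stationary distribution $\pi$. Write
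\[
d_x(t):=\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}=\frac12\sum_{y\in\Omega}|P^t(x,y)-\pi(y)|,
\qquad d(t):=\max_{x\in\Omega}d_x(t).
\]
These are non-increasing in $t$. The \emph{mixing-time} is $\tmix(\epsilon):=\min\{t:d(t)\le\epsilon\}$, and $\tmix:=\tmix(\frac14)$. A sequence of chains has \emph{cutoff} if
\[
\tmix(\epsilon)/\tmix(1-\epsilon)\to1\quad\text{for every }0<\epsilon<1 .
\]
For a reversible chain, let $\lambda$ be the largest modulus of an eigenvalue of $P$ other than $1$. The \emph{relaxation-time} is $\trel:=1/(1-\lambda)$.

A \emph{birth-and-death} chain has $\Omega=\{0,\ldots,n\}$ and $P(x,y)=0$ whenever $|x-y|>1$. Every irreducible such chain is reversible. We assume $n\ge1$ throughout. A chain is \emph{lazy} if all its holding probabilities $P(x,x)$ are at least $\frac12$. We prove the main theorem of Ding, Lubetzky and Peres \cite[Theorem 1]{DLP} in the following form.

\begin{maintheorem}\label{thm-main}
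For every lazy irreducible birth-and-death chain and every $0<\epsilon<\frac12$,
\begin{equation}\label{eq-main}
\tmix(\epsilon)-\tmix(1-\epsilon)\le \frac{20}{\sqrt\epsilon}\,\sqrt{\trel\cdot\tmix}\,.
\end{equation}
\end{maintheorem}

A sequence $w_n=o(\tmix)$ is called a \emph{cutoff window} if the left side of \eqref{eq-main} is $O(w_n)$ for each fixed $\epsilon$. Thus $\sqrt{\trel\cdot\tmix}$ is a cutoff window as soon as $\trel=o(\tmix)$. In general no smaller order is possible \cite[Section 2.3]{DLP}.

\subsection{Background}
Cutoff was named by Aldous and Diaconis \cite{AD}, and Diaconis \cite{Di} asked for a way to recognize it. Peres proposed the \emph{product condition} $\trel=o(\tmix)$, which is necessary for reversible chains but is not always sufficient (see \cite[Chapter 18]{LP}). For birth-and-death chains, it was shown to be sufficient in separation distance by Diaconis and Saloff-Coste \cite{DS}, and then in total variation in \cite{DLP}.

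The proof in \cite{DLP} bounds $d(t)$ by hitting times of the $\epsilon$- and $(1-\epsilon)$-quantiles of $\pi$, using a non-crossing coupling. It obtains their concentration from the theorem of Karlin and McGregor \cite{KM}, in the discrete form of Fill \cite{Fill}, which represents a passage time as a sum of independent geometric variables. A further argument bounds the travel time between the two quantiles, and the case of large $\trel/\tmix$ is treated separately. Chen and Saloff-Coste \cite{CS13,CS15} built on the same tools to express the cutoff time and window through the hitting time of a median.

A second proof is due to Basu, Hermon and Peres \cite{BHP}. Using Starr's maximal inequality, they compare the mixing-time of any lazy reversible chain with hitting times of worst sets of large measure. They then analyze these hitting times on trees, and obtain \eqref{eq-main} for all trees, with the constant $35$ and $\epsilon\le\frac14$.

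Comparisons between mixing and the hitting time of one state also have a history; see for instance \cite{MY}. The hitting time of a central vertex gives the order of $\tmix$ on a tree \cite{PS}. Hermon, Lacoin and Peres \cite[Proposition 3.3]{HLP} give an asymptotically sharp comparison for a state whose stationary mass is bounded below, which need not be true of a median. In another direction, Pedrotti and Salez \cite{PeSa} recently bounded the window of a general Markov process, in terms of a non-equilibrium Poincar\'e constant rather than $\trel$.

\subsection{Total-variation cutoff}
As in \cite{DLP}, Theorem~\ref{thm-main} yields a criterion for cutoff.

\begin{maincoro}\label{cor-cutoff}
A sequence of lazy irreducible birth-and-death chains has cutoff if and only if $\trel=o(\tmix)$. In that case $\sqrt{\trel\cdot\tmix}$ is a cutoff window.
\end{maincoro}

The next statement covers the continuous-time and $\delta$-lazy versions of the window bound in \cite{DLP}, with no dependence on $\delta$. That laziness can be traded for the absolute spectral gap in such arguments was remarked in \cite{BHP}.

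\begin{maintheorem}\label{thm-ext}
Inequality \eqref{eq-main} holds for every irreducible continuous-time birth-and-death chain. With $25$ in place of $20$, it holds for every irreducible aperiodic discrete-time birth-and-death chain.
\end{maintheorem}

We keep from \cite{DLP} the plan of applying Chebyshev's inequality to a hitting time. The simplification comes from two observations about the hitting time $\tau$ of a median $m$.

First, a lazy reversible chain mixes quickly \emph{from} any state that it hits quickly from stationarity, however small the mass of that state. Hence $\tau$ is the only hitting time we need. This replaces the coupling and the quantiles of \cite{DLP}, and the maximal inequality and the worst sets of \cite{BHP}. Second, a single number, the trace of the squared Green matrix, controls both the variance of $\tau$ from an endpoint and its tail from stationarity. Its relation to the variance follows by summing a product that vanishes identically.

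The individual ingredients are classical. Lemma~\ref{lem-compare} is a variant of the return-probability argument by which hitting times bound mixing-times, see \cite{AF} and \cite[Chapter 10]{LP}. The identities in Lemma~\ref{lem-trace} are the first two moments in the Karlin--McGregor theorem. Our derivation of them uses the second moment formula of Kac (see \cite{FP}), and is related to the occupation-time approach of Kent \cite{Kent}. The eigenvalue bound \eqref{eq-dirichlet} appears in \cite{AB} and \cite[Lemma 2.7]{DLP}. All of these are proved below.

Section~\ref{sec-lazy} proves Corollary~\ref{cor-cutoff} and Theorem~\ref{thm-main}; the whole proof of the theorem is in Section~\ref{sec-proof}. Section~\ref{sec-ext} proves Theorem~\ref{thm-ext}, and Section~\ref{sec-conclusion} contains some remarks.

\section{Cutoff in lazy birth-and-death chains}\label{sec-lazy}

\subsection{Proof of Corollary~\ref{cor-cutoff}}
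For $\epsilon\le\frac14$ we have $\tmix(1-\epsilon)\le\tmix\le\tmix(\epsilon)$, so sufficiency and the window follow from Theorem~\ref{thm-main}.

The converse is standard. Testing $P^t(x,\cdot)-\pi$ against an eigenfunction, at a point $x$ where its modulus is maximal, gives
\begin{equation}\label{eq-spectral-lower}
\lambda^t\le 2d(t).
\end{equation}
Hence $\tmix(\epsilon)\ge(\trel-1)\log\frac1{2\epsilon}$ for all $\epsilon<\frac12$, and cutoff implies $\trel-1=o(\tmix)$. It also implies $\tmix\to\infty$. Indeed, if $P^t(x,B)-\pi(B)>\frac45$, then laziness gives $P^{t+1}(x,B)-\pi(B)>\frac25-\frac12\pi(B)>\frac15$. So the integers $\tmix(\frac15)$ and $\tmix(\frac45)$ are distinct, and their ratio can tend to $1$ only if both diverge.\qed

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof}
Fix a median $m$ of $\pi$, so that each of $\{0,\ldots,m-1\}$ and $\{m+1,\ldots,n\}$ has mass at most $\frac12$. Define
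\[
\tau:=\min\{t\ge0:X_t=m\},\qquad H:=\max\{\E_0\tau,\E_n\tau\},\qquad w:=\sqrt{8\,\trel\,\tmix}\,,
\]
where subscripts on $\P$, $\E$ and $\var$ indicate the initial state or distribution. Note that $\trel\ge1$, and that $\tmix\ge1$ because $d(0)\ge\frac12$. Theorem~\ref{thm-main} is immediate from the following statement, which also locates the cutoff.

\begin{theorem}\label{thm-location}
For every lazy irreducible birth-and-death chain and $0<\epsilon<\frac12$,
\[
H-10\sqrt{\trel\,\tmix/\epsilon}\ \le\ \tmix(1-\epsilon)\ \le\ \tmix(\epsilon)\ \le\ H+10\sqrt{\trel\,\tmix/\epsilon}\,.
\]
\end{theorem}

We begin by comparing the distance to stationarity with the tail of $\tau$. This step is valid for any state $m$ of any lazy irreducible reversible chain.

\begin{lemma}\label{lem-compare}
For every state $x$ and all integers $s,t\ge0$,
\begin{align}
d_x(t)&\ge\P_x(\tau>t+s)-\P_\pi(\tau>s),\label{eq-lower}\\
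d_x(t+s)&\le\P_x(\tau>t)+\frac12\sqrt{\frac1{\P_\pi(\tau\le2s)}-1}\,.\label{eq-upper}
\end{align}
\end{lemma}

\begin{proof}
The function $\phi(y):=\P_y(\tau>s)$ takes values in $[0,1]$, so
\[
\P_x(\tau>t+s)\le\E_x\phi(X_t)\le\P_\pi(\tau>s)+d_x(t),
\]
which is \eqref{eq-lower}.

For \eqref{eq-upper}, restart the chain at time $\tau$. Since $d_m$ is non-increasing,
\begin{equation}\label{eq-restart}
d_x(t+s)\le\P_x(\tau>t)+d_m(s).
\end{equation}
Let $r_t:=P^t(m,m)$. By Cauchy--Schwarz and reversibility,
\begin{equation}\label{eq-cs}
4\,d_m(s)^2\le\sum_y\frac{P^s(m,y)^2}{\pi(y)}-1=\frac{r_{2s}}{\pi(m)}-1 .
\end{equation}
By the spectral theorem, $r_t=\pi(m)+\sum_j a_j\lambda_j^t$, where $a_j\ge0$ and the $\lambda_j$ are the eigenvalues of $P$ other than $1$. These lie in $[0,1)$ by laziness, so $r_t$ is non-increasing. Splitting the stationary chain at its first visit to $m$ now gives
\begin{equation}\label{eq-return}
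\pi(m)=\P_\pi(X_{2s}=m)=\sum_{u=0}^{2s}\P_\pi(\tau=u)\,r_{2s-u}\ge\P_\pi(\tau\le2s)\,r_{2s}.
\end{equation}
Together, \eqref{eq-restart}--\eqref{eq-return} prove \eqref{eq-upper}.
\end{proof}

It remains to estimate $\tau$, and by symmetry we may work to the left of $m$. Suppose that $A:=\{0,\ldots,m-1\}$ is non-empty. Let $Q$ be the restriction of $P$ to $A\times A$, and let
\[
G:=\sum_{t\ge0}Q^t=(I-Q)^{-1}.
\]
A chain started in $A$ leaves $A$ exactly at time $\tau$, so $G(x,y)$ is the expected number of visits to $y$ before $\tau$, starting from $x$.

\begin{lemma}\label{lem-trace}
We have $\E_0\tau=\tr G$ and $\var_0\tau=\tr G^2-\tr G$.
\end{lemma}

\begin{proof}
If $x\le y<m$, then the chain started at $x$ visits $y$ before $m$, and so $G(x,y)=G(y,y)=G(0,y)$. In particular $\E_0\tau=\sum_yG(0,y)=\tr G$. Moreover, for all $x,y\in A$,
\begin{equation}\label{eq-zero}
\big(G(0,y)-G(x,y)\big)\big(G(0,x)-G(y,x)\big)=0,
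\end{equation}
since the first factor vanishes if $x\le y$ and the second if $y\le x$. Summing over $x$ and $y$ yields
\begin{equation}\label{eq-summed}
(\E_0\tau)^2-2\sum_yG^2(0,y)+\tr G^2=0 .
\end{equation}
Finally, $G^2=\sum_t(t+1)Q^t$, so the sum in \eqref{eq-summed} equals $\sum_t(t+1)\P_0(\tau>t)=\frac12\E_0[\tau^2+\tau]$.
\end{proof}

The next lemma is where we use that $m$ is a median.

\begin{lemma}\label{lem-tau}
We have $\var_0\tau\le w^2$, $\var_n\tau\le w^2$, and $\P_\pi(\tau>t)\le e^{-t/w}$ for all integers $t\ge0$.
\end{lemma}

\begin{proof}
From any state of $A$, the chain is outside $A$ at time $\tmix$ with probability at least $\frac12-\frac14$. Hence $\P_0(\tau>j\,\tmix)\le(\frac34)^j$ for all $j$, and $\tr G=\E_0\tau\le4\tmix$.

If $f$ vanishes outside $A$, then $(\sum_x\pi(x)f(x))^2\le\pi(A)\langle f,f\rangle_\pi\le\frac12\langle f,f\rangle_\pi$ by Cauchy--Schwarz. So the variance of $f$ under $\pi$ is at least $\frac12\langle f,f\rangle_\pi$, and the variational characterization of the spectral gap gives
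\begin{equation}\label{eq-dirichlet}
\langle f,(I-Q)f\rangle_\pi=\langle f,(I-P)f\rangle_\pi\ge\frac{\langle f,f\rangle_\pi}{2\trel}\,.
\end{equation}
As $Q$ is self-adjoint for $\langle\cdot,\cdot\rangle_\pi$, the eigenvalues of $G$ lie in $(0,2\trel]$. Therefore
\begin{equation}\label{eq-key}
\tr G^2\le2\trel\tr G\le w^2,
\end{equation}
and $\var_0\tau\le w^2$ by Lemma~\ref{lem-trace}.

Let $\theta$ be the largest eigenvalue of $Q$. It is also the norm of $Q$, since $Q$ is self-adjoint with non-negative entries. By \eqref{eq-key}, $(1-\theta)^{-2}\le w^2$, so $\theta\le1-1/w$ and
\[
\P_\pi(X_0\in A,\ \tau>t)=\langle\one_A,Q^t\one_A\rangle_\pi\le\pi(A)\,e^{-t/w}.
\]
The same bounds hold to the right of $m$, and they are trivial for an empty side. Adding the two tail bounds completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-location}}]
Set $k:=\sqrt{2/\epsilon}>2$, $s:=\lceil kw\rceil$ and $h:=\lfloor H\rfloor$. Since $kw=4\sqrt{\trel\tmix/\epsilon}\ge4$, we have $s\le5\sqrt{\trel\tmix/\epsilon}$. By Lemma~\ref{lem-tau} and Chebyshev's inequality,
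\begin{equation}\label{eq-cheb}
\P_y\big(|\tau-\E_y\tau|\ge s\big)\le k^{-2}=\epsilon/2\qquad\text{for }y\in\{0,n\}.
\end{equation}
We will use the elementary inequality $e^k>k^2$.

For the upper bound, let $x$ be any state, and let $y$ be an endpoint on the same side of $m$. The chain started at $y$ passes through $x$ on its way to $m$, so $\P_x(\tau>h+s)\le\P_y(\tau>h+s)\le\epsilon/2$. Also $\P_\pi(\tau\le2s)\ge1-e^{-2k}$, so \eqref{eq-upper} gives
\[
d_x(h+2s)\le\frac\epsilon2+\frac1{2\sqrt{e^{2k}-1}}\le\frac\epsilon2+\frac1{k^2}=\epsilon .
\]
Thus $\tmix(\epsilon)\le H+2s$.

For the lower bound, let $y$ be an endpoint with $\E_y\tau=H$. If $h\ge2s$, then \eqref{eq-lower} and \eqref{eq-cheb} give
\[
d_y(h-2s)\ge\P_y(\tau>h-s)-\P_\pi(\tau>s)\ge1-\frac\epsilon2-e^{-k}>1-\epsilon .
\]
Thus $\tmix(1-\epsilon)\ge h-2s+1>H-2s$. This conclusion is trivial if $h<2s$.
\end{proof}

\section{Continuous-time chains and non-lazy discrete-time chains}\label{sec-ext}

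We prove the two parts of Theorem~\ref{thm-ext} in turn, keeping the notation above.

\subsection{Continuous-time birth-and-death chains}
Let $L$ be the generator, so that $1/\trel$ is the least non-zero eigenvalue of $-L$, and let $L_A$ be its restriction to $A\times A$. Replace $P^t$ by $e^{tL}$, $Q^t$ by $e^{tL_A}$, $I-P$ by $-L$, and sums over time by integrals. Then $G=(-L_A)^{-1}$.

The return probability $r_t$ is a constant plus a non-negative combination of decaying exponentials, so Lemma~\ref{lem-compare} holds for all real $s,t\ge0$. Identity \eqref{eq-summed} is unchanged. The sum in it now equals $\int_0^\infty t\,\P_0(\tau>t)\,dt=\frac12\E_0\tau^2$, whence $\var_0\tau=\tr G^2$. The proof of \eqref{eq-key} is also unchanged. It shows that every eigenvalue of $-L_A$ is at least $1/w$, and Lemma~\ref{lem-tau} follows.

The final argument then applies without rounding, that is, with $s=kw$ and $h=H$. It gives
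\[
\tmix(\epsilon)-\tmix(1-\epsilon)\le4kw=16\sqrt{\trel\tmix/\epsilon}\,.
\]

\subsection{Discrete-time birth-and-death chains without laziness}
In Section~\ref{sec-proof}, laziness was used only to obtain the inequality in \eqref{eq-return}. So we still have $\tmix(1-\epsilon)>H-2s$ and $\P_x(\tau>h+s)\le\epsilon/2$ for all $x$. We claim that $d_m(2s)\le\epsilon/2$. Given this, \eqref{eq-restart} yields $\tmix(\epsilon)\le H+3s$, and
\[
\tmix(\epsilon)-\tmix(1-\epsilon)\le5s\le25\sqrt{\trel\tmix/\epsilon}\,.
\]

To prove the claim, note that $r_t$ is still non-increasing along even times. For $0\le u\le2s$, one of $2s-u$ and $2s+1-u$ is even and at most $2s$. Splitting both events $\{X_{2s}=m\}$ and $\{X_{2s+1}=m\}$ at time $\tau$ therefore gives
\[
2\pi(m)\ge\sum_{u=0}^{2s}\P_\pi(\tau=u)\,(r_{2s-u}+r_{2s+1-u})\ge\P_\pi(\tau\le2s)\,r_{2s}\ge\tfrac12\,r_{2s}.
\]
By \eqref{eq-cs} and the spectral expansion of $r_t$,
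\[
4\,d_m(2s)^2\le\frac{r_{4s}}{\pi(m)}-1\le\lambda^{2s}\Big(\frac{r_{2s}}{\pi(m)}-1\Big)\le3\lambda^{2s}.
\]
Finally, Bernoulli's inequality and \eqref{eq-spectral-lower} give $1-\tmix/\trel\le\lambda^{\tmix}\le\frac12$. Hence $\trel\le2\tmix$, and so $\trel\le w$. It follows that $d_m(2s)\le\lambda^s\le e^{-s/w}\le e^{-k}<\epsilon/2$.\qed

\section{Concluding remarks and open problems}\label{sec-conclusion}
\begin{itemize}
\item The parameters $\trel$ and $\tmix$ enter Section~\ref{sec-proof} only through \eqref{eq-key}. If $\sigma^2$ is the larger of the two values of $\tr G^2$, one for each side of $m$, then the same proof places both $\tmix(\epsilon)$ and $\tmix(1-\epsilon)$ within $2\lceil\sigma\sqrt{2/\epsilon}\rceil$ of $H$. In continuous time $\sigma^2=\max\{\var_0\tau,\var_n\tau\}$, which is the window of \cite[Theorem 1.4]{CS15}.

\item The factor $\epsilon^{-1/2}$ comes from Chebyshev's inequality, and we have not tried to improve it. Under the product condition, sub-Gaussian decay inside the window is proved in \cite{BHP}.

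\item Lemma~\ref{lem-compare} needs no geometry, whereas \eqref{eq-zero} depends on the chain being unable to skip a state. It is shown in \cite{BHP} that the product condition also implies cutoff for lazy reversible chains on $\{0,\ldots,n\}$ with bounded jumps and nearest-neighbor probabilities bounded below.
\begin{question}
Is there a substitute for Lemma~\ref{lem-trace} that gives an equally short proof for these chains?
\end{question}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AB} D. Aldous and M. Brown, \emph{Inequalities for rare events in time-reversible Markov chains I}, in Stochastic Inequalities, IMS Lecture Notes Monogr. Ser. \textbf{22} (1992), 1--16.

\bibitem{AD} D. Aldous and P. Diaconis, \emph{Shuffling cards and stopping times}, Amer. Math. Monthly \textbf{93} (1986), 333--348.

\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.

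\bibitem{BHP} R. Basu, J. Hermon and Y. Peres, \emph{Characterization of cutoff for reversible Markov chains}, Ann. Probab. \textbf{45} (2017), 1448--1487.

\bibitem{CS13} G.-Y. Chen and L. Saloff-Coste, \emph{On the mixing time and spectral gap for birth and death chains}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{10} (2013), 293--321.

\bibitem{CS15} G.-Y. Chen and L. Saloff-Coste, \emph{Computing cutoff times of birth and death chains}, Electron. J. Probab. \textbf{20} (2015); arXiv:1502.00361.

\bibitem{Di} P. Diaconis, \emph{The cutoff phenomenon in finite Markov chains}, Proc. Nat. Acad. Sci. U.S.A. \textbf{93} (1996), 1659--1664.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, \emph{Separation cut-offs for birth and death chains}, Ann. Appl. Probab. \textbf{16} (2006), 2098--2122.

\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, \emph{Total variation cutoff in birth-and-death chains}, Probab. Theory Related Fields \textbf{146} (2010), 61--85; arXiv:0801.2625.

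\bibitem{Fill} J. A. Fill, \emph{The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof}, J. Theoret. Probab. \textbf{22} (2009), 543--557.

\bibitem{FP} P. J. Fitzsimmons and J. Pitman, \emph{Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process}, Stochastic Process. Appl. \textbf{79} (1999), 117--134.

\bibitem{HLP} J. Hermon, H. Lacoin and Y. Peres, \emph{Total variation and separation cutoffs are not equivalent and neither one implies the other}, Electron. J. Probab. \textbf{21} (2016); arXiv:1508.03913.

\bibitem{KM} S. Karlin and J. McGregor, \emph{Coincidence properties of birth and death processes}, Pacific J. Math. \textbf{9} (1959), 1109--1140.

\bibitem{Kent} J. T. Kent, \emph{The appearance of a multivariate exponential distribution in sojourn times for birth-death and diffusion processes}, in Probability, Statistics and Analysis, London Math. Soc. Lecture Note Ser. \textbf{79} (1983), 161--179.

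\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., with contributions by E. L. Wilmer, Amer. Math. Soc., 2017.

\bibitem{MY} S. Mart\'inez and B. Ycart, \emph{Decay rates and cutoff for convergence and hitting times of Markov chains with countably infinite state space}, Adv. in Appl. Probab. \textbf{33} (2001), 188--205.

\bibitem{PeSa} F. Pedrotti and J. Salez, \emph{The local product condition implies cutoff}, preprint (2026), arXiv:2607.05345.

\bibitem{PS} Y. Peres and P. Sousi, \emph{Mixing times are hitting times of large sets}, J. Theoret. Probab. \textbf{28} (2015), 488--519.

\end{thebibliography}

\end{document}
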